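# STABLE CONSTRUCTION OF QUANTUM WAVE FUNCTIONS FROM BOUNDARY VALUES ON THE CLASSICAL CAUSTICS, FOR INTEGRABLE AND NON-INTEGRABLE TWO-DIMENSIONAL SYSTEMS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

It is proved that two-dimensional wave functions can be recovered from data on the four-arc caustic of an invariant torus, without assuming integrability. An impedance condition makes the internal boundary problem uniformly stable as $h\to0$, although the torus only grazes the boundary. For Diophantine tori, a weighted 1-dim Schrödinger equation on the arcs supplies data that give the wave function with error $O(h^{1/6})$. Corrected data give it to every order. The weight is necessary: the unweighted equation proposed earlier fails at leading order for the Barbanis Hamiltonian. In the quantum integrable case, the functions constructed are within $O(h^\infty)$ of exact eigenfunctions. Under a twist condition, the same holds without integrability for most $h$, after an arbitrarily small change of the potential outside the caustic.

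## 1. INTRODUCTION

In two papers [1, 2], Fusco Girard proposed to build the wave functions of a non-separable integrable system from the caustic of a family of classical trajectories. The 1-dim Schrödinger equation is solved along each of the four arcs, and the solutions serve as Dirichlet data inside and outside the caustic. The arc equation is assumed there, and the evidence is numerical. The present paper corrects the method, proves error bounds for it, and removes the assumption of integrability.

Let
$$P=-h^2\Delta+V,\qquad H=|p|^2+V(q),\qquad \varepsilon=h^{2/3}.$$
The potential is smooth and bounded with all its derivatives, and $\liminf_{|q|\to\infty}V>E$. Norms of functions are $L^2$ norms, and $h$ is small.

A *box torus* is an embedded Lagrangian torus $\Lambda\subset\{H=E\}$ parametrized by $\theta\in\mathbb T^2$ so that
$$q(\theta)=\Phi(\cos\theta_1,\cos\theta_2),\qquad p(-\theta)=-p(\theta),$$
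where $\Phi$ is a diffeomorphism defined near $[-1,1]^2$. It projects onto a curvilinear quadrilateral $\bar\Omega$, whose boundary $\Gamma$ is the caustic. This is the geometry considered in [2].

For real $E'=E+O(h)$, we replace the Dirichlet problem by
$$(P-E')u=f\ \text{ in }\Omega,\qquad \varepsilon\,\partial_nu-iu=G\ \text{ on }\Gamma, \tag{1}$$
where $\partial_n$ is the outward normal derivative.

**Theorem 1.** *For every box torus, (1) has a unique solution, and*
$$\|u\|_\Omega\le C\big(\|G\|_\Gamma+h^{-4/3}\|f\|_\Omega\big). \tag{2}$$
*In general, the coefficient of $\|G\|$ cannot be replaced by $o(1)$. The same problem in a thin fixed collar outside $\Gamma$, with the impedance condition on both edges, is uniquely solvable, and*
$$\|u\|\le C\big(h^{-1/2}\|G\|+h^{-7/3}\|f\|\big). \tag{3}$$

Suppose next that $\Lambda$ is Diophantine. This means that in suitable angles $\varphi$, homotopic to $\theta$, the flow is $\dot\varphi=\omega$, with $|\omega\cdot m|\ge c|m|^{-N}$ for $0\ne m\in\mathbb Z^2$. Let $I^0_j$ be the actions of $\Lambda$. We take any quantum numbers $n_1,n_2$ for which
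$$k_j=n_j+\tfrac12-I_j^0/h$$
stays bounded. An exactly quantized torus has $k=0$.

On an arc, let $s$ be the arc length and $\kappa$ the curvature, positive where $\Omega$ is convex. Let $\nu(s)$ be the density of the points where a long trajectory touches the arc. Put
$$F=\partial_nV-2\kappa(E-V),\qquad \rho=\frac{F^{1/3}}{\nu|p|},\qquad \sigma=2|p|\,\frac{d(k\cdot\varphi)}{ds}. \tag{4}$$
Here $\varphi$ is taken at the point of $\Lambda$ that moves towards increasing $s$. The *arc equation* and its initial condition at a vertex are
$$-h^2\rho^{-1}(\rho\psi')'+(V-E-h\sigma)\psi=0, \tag{5}$$
$$\varepsilon\psi'(0)=-\gamma\,|V'(0)|^{1/3}\psi(0),\qquad \gamma=\mathrm{Ai}'(0)/\mathrm{Ai}(0). \tag{6}$$
Choose a vertex $q_0$, and solve (5)–(6) with $\psi(0)=1$ on the two arcs leaving it. On each remaining arc, take for $\psi(0)$ the final value on the preceding one. The equation of [1, 2] is (5) with $\rho=1$ and $\sigma=0$.

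**Theorem 2.** *For a Diophantine box torus there are $E_h=E+h\,k\cdot\omega+O(h^2)$ and $\Psi$, with $\|\Psi\|\to1$ and $(P-E_h)\Psi=O(h^\infty)$, such that the following hold.*

*(a) Let $u$ solve (1) with $f=0$, $E'=E+h\,k\cdot\omega$ and $G=(\gamma F^{1/3}-i)\psi$, and extend it by zero. Then*
$$\|\Psi-\Psi(q_0)\psi\|_\Gamma\le Ch^{1/3}\|\Psi\|_\Gamma,\qquad \|\Psi-\Psi(q_0)u\|_{\mathbb R^2}\le Ch^{1/6}. \tag{7}$$

*(b) Formula (20) below gives the data on $\Gamma$ to every order. If the data are correct to $O(h^N)$ and the energy to $O(h^{N+2})$, the internal and external problems give $\Psi$ to $O(h^{N-1/2})$.*

*(c) If $\rho$ is not constant on an arc, every solution of the unweighted equation at an energy $E+O(h)$ differs from $\Psi$ on that arc by a relative $L^2$ error at least $c>0$.*

Finally, let $\mathcal H_0(I)$ be the Birkhoff normal form of $H$ at $\Lambda$. The *twist condition* used here is
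$$\nabla\mathcal H_0\ \text{ and }\ \nabla(I\cdot\nabla\mathcal H_0)\ \text{ are linearly independent at }I^0. \tag{8}$$

**Theorem 3.** *(a) Suppose that $P$ commutes with a self-adjoint semiclassical differential operator $Q$, that their joint principal symbol is proper near its value on $\Lambda$, and that $\Lambda$ is an entire regular fibre. Then $\Psi$ is within $O(h^\infty)$ of a joint eigenfunction.*

*(b) Suppose instead that (8) holds. There is a smooth $W\ge0$, vanishing on $\bar\Omega$, with the following property. For almost every $t\in[0,1]$, and for $h$ outside a set on which $\int dh/h<\infty$, $\Psi$ is within $O(h^\infty)$ of an eigenfunction of $P+tW$.*

By elliptic regularity, Theorem 2 then applies to these exact eigenfunctions.

Several ingredients are classical. Quasimodes on Diophantine tori are constructed in [3–5], and their behaviour near caustics is described in [6–8]. The factor $F^{1/3}$ reflects the usual Airy law. Pechukas [9] and De Leon and Heller [10] introduced "nodal" coordinates in which the problem separates approximately. Section 2 gives an exact version for one torus, including the vertices.

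The standard impedance estimates [11, 12] require every trajectory to reach the boundary at a non-diffractive point. On $\Lambda$ no trajectory does so, and Theorem 1 needs a different proof.

The closest result to Theorem 3(b) is that of Gomes and Hassell [13]. For almost every member of a family of KAM systems and almost every torus, they find eigenfunctions with *positive* limiting mass on the torus. Here the *whole* mass lies on the torus, and the eigenfunction is identified to all orders. On the other hand, we treat one prescribed torus and choose the perturbation. The use of the spectral flow comes from [13, 14].

## 2. THE COORDINATES ADAPTED TO THE CAUSTIC

**Proposition 1.** *There are smooth orthogonal coordinates $x$ mapping $\bar\Omega$ onto a rectangle $R=\{|x_j|\le a_j\}$ such that, over $R$,*
$$H-E=g_1K_1+g_2K_2,\qquad \Lambda=\{K_1=K_2=0\}. \tag{9}$$
*Here $g_j=|\nabla x_j|^2$, $K_j=\xi_j^2+x_j^2-a_j^2$, and $\xi$ is conjugate to $x$.*

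*Proof.* Use $y_j=\cos\theta_j$ as coordinates, and put $s_j=\sin\theta_j$. By Whitney's theorem on even functions [15], the odd covector $p$ can be written $s_1\beta_1+s_2\beta_2$, with $\beta_j$ smooth 1-forms on the closed square. The form $p\cdot dq$ is closed on $\Lambda$. Reflecting $\theta_2$ shows that each $s_j\beta_j$ is closed.

Both covectors $s_1\beta_1\pm s_2\beta_2$ have squared length $E-V$, so $\beta_1\perp\beta_2$. Moreover $\beta_1\neq0$. Where $s_1\ne0$, a zero would give two points of the torus the same image. Where $s_1=0$, it would contradict the immersion property. Likewise $\beta_2\neq0$.

Write $\beta_1=A\,dy_1+B\,dy_2$. Closedness gives
$$y_1B=(1-y_1^2)(\partial_1B-\partial_2A),$$
so $B=0$ on the sides $y_1=\pm1$. Similarly $\beta_2$ is conormal to the other two sides. Since $\beta_1,\beta_2$ are independent, $A\neq0$ on the whole boundary, and we may take it positive.

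The primitive $S_1$ of $(1-y_1^2)^{1/2}\beta_1$ is constant on each side $y_1=\pm1$, increases along the other two sides, and has no interior critical point. Call the two constants $0$ and $\pi a_1^2/2$, and define $x_1$ by
$$\int_{-a_1}^{x_1}(a_1^2-t^2)^{1/2}dt=S_1 .$$
Near $y_1=-1$, the two members are $(a_1+x_1)^{3/2}$ and $(1+y_1)^{3/2}$ times smooth positive functions. The other end is similar. So $x_1$ is smooth on the closed square, and $dx_1$ is a non-zero multiple of $\beta_1$.

Define $x_2$ in the same way. The map $x$ is a local diffeomorphism which is bijective between the boundaries, hence a diffeomorphism. On $\Lambda$ we have $\xi_j^2=a_j^2-x_j^2$ and $H=E$, which gives (9). ∎

From now on we parametrize $\Lambda$ by $x_j=a_j\cos\theta_j$, $\xi_j=-a_j\sin\theta_j$. Then $I_j^0=a_j^2/2$, and the flow is $X=\sum2g_j\partial_{\theta_j}$.

We also write $K_j$ for the operator $-h^2\partial_j^2+x_j^2-a_j^2$. After the unitary substitution $u\mapsto(g_1g_2)^{-1/4}u$, the operator $P-E$ becomes, on $R$,
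$$L=\sum_j g_j^{1/2}K_jg_j^{1/2}+h^2V_1, \tag{10}$$
with $V_1$ smooth. We extend the coordinates slightly beyond $\bar\Omega$. Then (9) and (10) hold up to coefficients that vanish to infinite order on $R$.

**Lemma 1.** *A trajectory of energy $E$ that stays in $\bar\Omega$ for all $t\geq0$ lies on $\Lambda$. Moreover, there is $T_0$ such that every phase point $z$ near the energy surface satisfies*
$$\operatorname{dist}(z,\Lambda)\le C\Big(|H(z)-E|+\max_{0\le t\le T_0}\operatorname{dist}(q(t),\Omega)\Big). \tag{11}$$

*Proof.* Off $\Lambda$, (9) makes $K_1,K_2$ non-zero and of opposite signs. Say $K_1>0$. Then $|\xi_1|>(a_1^2-x_1^2)^{1/2}$, so $x_1$ reaches $\pm a_1$ in finite time with non-zero velocity, and the trajectory leaves. By compactness, this also gives (11) away from $\Lambda$.

Near $\Lambda$, the quantity $|K|\asymp\operatorname{dist}(\cdot,\Lambda)$ changes by a bounded factor in bounded time, and $H-E=g_1K_1+g_2K_2+O(|K|^2)$. If $|H-E|\ll|K|$, one of the $K_j$ therefore stays above $c|K|$. Within a bounded time $\xi_j$ vanishes, and then $x_j^2-a_j^2=K_j\ge c|K|$. ∎

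## 3. STABILITY OF THE BOUNDARY PROBLEMS INSIDE AND OUTSIDE THE CAUSTIC

The main step is the following estimate.

**Proposition 2.** *If $u\in H^1(\Omega)$, $(P-E')u=f\in L^2(\Omega)$ and $\partial_nu\in L^2(\Gamma)$, then*
$$\|u\|_\Omega\le C\mathcal D,\qquad \mathcal D=h^{-1}\|f\|_\Omega+\|u\|_\Gamma+\varepsilon\|\partial_nu\|_\Gamma. \tag{12}$$

The idea is to treat $x_1$ as a time where $K_2$ is negative or small, and $x_2$ as a time where $K_1$ is. In the remaining region $L$ is elliptic. Two lemmas are needed.

**Lemma 2.** *Let $v(x)$, $|x|\le a$, take values in a finite-dimensional Hilbert space and solve*
$$h^2v''+(a^2-x^2+S(x))v+hB(x)v=f.$$
*Assume that $\|B\|\le C_1$ and that $S$ is Hermitian, with $S\ge-C_1\varepsilon$ and $\pm S'\le C_2(S+2C_1\varepsilon)$. Then, uniformly in the dimension,*
$$\|v\|\le C\Big(h^{-1}\|f\|+\sum_\pm\big(|v(\pm a)|+\varepsilon|v'(\pm a)|\big)\Big). \tag{13}$$
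*If $S=0$, put $w=a^2-x^2+\varepsilon$ and $\mathcal N=w^{1/4}|v|+w^{-1/4}|hv'|$. Then, for any $x,x_0$,*
$$\mathcal N(x)\le C\Big(\mathcal N(x_0)+h^{-1}\int_{-a}^a w^{-1/4}|f|\Big). \tag{14}$$

*Proof.* Replace $w$ by the comparable function $((a^2-x^2)^2+C_3^2\varepsilon^2)^{1/2}$, with $C_3$ large. Then $A=w+S\ge w/2$ and $\pm S'\le C_2A$. Also $|w^{(j)}|\le Cw^{1-j}$, with $C$ independent of $C_3$. The equation becomes
$$h^2v''+Av=\tilde f,\qquad |\tilde f|\le|f|+Ch\,\zeta\, w^{1/2}|v|,\qquad \zeta=w^{-1/2}+\varepsilon^{1/2}w^{-3/2}.$$
The integral of $\zeta$ is bounded uniformly in $h$. By symmetry we work on $[-a,0]$, where $w'\ge0$. By linearity we treat the initial data and the source separately.

For $f=0$, take $\mathcal E_1=|v|^2+\langle A^{-1}hv',hv'\rangle$. Since $A'\ge-C_2A$,
$$\mathcal E_1'=2h^{-1}\mathrm{Re}\langle A^{-1}\tilde f,hv'\rangle-\langle A'A^{-1}hv',A^{-1}hv'\rangle\le C\zeta\,\mathcal E_1 .$$
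Also $\mathcal E_1(-a)\le |v(-a)|^2+C\varepsilon^2|v'(-a)|^2$. Gronwall's inequality gives this part of (13).

For the source, put $b=w^{-1/2}$ and
$$\mathcal E_2=b\big(|hv'|^2+\langle Av,v\rangle\big)-h^2b'\,\mathrm{Re}\langle v',v\rangle+\tfrac12h^2b''|v|^2 .$$
Since $hw^{-3/2}\le C_3^{-3/2}$ is small, $\mathcal E_2$ is comparable to its first term, and $\mathcal E_2\ge c\,\mathcal N^2$. Using $2b'w+bw'=0$, we find
$$\mathcal E_2'=\langle(2b'S+bS')v,v\rangle+\tfrac12h^2b'''|v|^2+\mathrm{Re}\langle\tilde f,2bv'-b'v\rangle .$$
As $b'\le0$, the first two terms are at most $C(1+\varepsilon w^{-2}+h^2w^{-4})\mathcal E_2\le C\zeta\mathcal E_2$. Therefore
$$\mathcal E_2'\le C\zeta\,\mathcal E_2+Ch^{-1}w^{-1/4}|f|\,\mathcal E_2^{1/2}.$$
Since $\|w^{-1/4}\|\le C$, Gronwall's inequality completes (13). If $S=0$, the sign of $b'$ is not needed and the same bound holds for $|\mathcal E_2'|$ on the whole interval. This gives (14). ∎

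Let $e_m$ be the normalized Hermite eigenfunctions of $K=-h^2\partial^2+x^2-a^2$, with eigenvalues $t_m=(2m+1)h-a^2$. Put $\ell=\frac16\log(1/h)$. Let $\chi(t)$ equal $1$ for $t\le h^{5/6}$, equal $0$ for $t\ge\varepsilon$, and equal $\ell^{-1}\log(\varepsilon/t)$ in between.

**Lemma 3.** *Let $c(x)$ be smooth and constant outside a compact set. Its matrix elements satisfy $|c_{mn}|\le C_r(1+|m-n|)^{-r}$ for all $r$ when $\min(t_m,t_n)\le1$, and*
$$\|[\chi(K),c]\|\le C/\ell,\qquad \|[\chi(K),cK+Kc]\|\le Ch/\ell. \tag{15}$$
*For $j=0,1$,*
$$\sum_{t_m\le\varepsilon}|e_m^{(j)}(\pm a)|^2\le C\varepsilon^{-1-2j},\qquad |\phi^{(j)}(\pm a)|\le C\varepsilon^{-1/2-j}\big(\|\phi\|+\varepsilon^{-1}\|K\phi\|\big). \tag{16}$$

*Proof.* The $r$-fold commutator of $c$ with $K$ is $h^r$ times a semiclassical differential operator with bounded coefficients. Its matrix elements are $\pm(2h(m-n))^rc_{mn}$, which proves the decay.

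From $|\chi'(t)|\le 2\ell^{-1}(|t|+h)^{-1}$ we obtain
$$|\chi(t_m)-\chi(t_n)|\,(|t_m|+|t_n|+h)\le Ch\,\ell^{-1}|m-n|^2 .$$
Schur's test now gives (15).

For $T\ge\varepsilon$ and $\tau=h/T$, Mehler's formula reads
$$\sum_m e^{-t_m/T}e_m(x)e_m(y)=\frac{e^{a^2\tau/h}}{\sqrt{2\pi h\sinh2\tau}}\exp\Big(-\frac{(x+y)^2\tanh\tau+(x-y)^2\coth\tau}{4h}\Big).$$
Evaluate this expression and its derivative $\partial_x\partial_y$ at $x=y=\pm a$. Since $\tau^3\le h$,
$$\sum_{t_m\le T}|e_m^{(j)}(\pm a)|^2\le C(T^{1/2}/h)^{1+2j}.$$
Taking $T=\varepsilon$ gives the first bound in (16). Cauchy–Schwarz and summation over dyadic $T$ give the second. ∎

*Proof of Proposition 2.* We use the form (10), which changes the norms in (12) only by bounded factors. Extend $u$ by zero, and extend the coefficients smoothly, with $g_j>0$, to be constant outside a compact set.

*Step 1: the hyperbolic regions.* Put $u_1=g_1^{1/2}u$, $c=g_2/g_1$ and $M=\frac12(cK_2+K_2c)$. For $|x_1|<a_1$,
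$$(K_1+M+h\beta)u_1=g_1^{-1/2}f+h^2\sum_\pm\big(\alpha_\pm\,\delta_{\pm a_2}+\tilde\alpha_\pm\,\delta'_{\pm a_2}\big).$$
Here $\beta$ is smooth with uniform bounds. The coefficients, functions of $x_1$, satisfy $|\alpha_\pm|\le C(|u|+|\partial_nu|)$ and $|\tilde\alpha_\pm|\le C|u|$ in terms of the traces on $x_2=\pm a_2$.

Let $\Pi$ project onto $K_2\le\varepsilon$, and put $v=\chi(K_2)u_1$. On the range of $\Pi$, the operator $T=2\varepsilon-K_2$ is positive. Its eigenvalues obey
$$\big|\tfrac12(T_m+T_n)-\sqrt{T_mT_n}\big|\le h|m-n|.$$
By Lemma 3 and Schur's test,
$$-\Pi M\Pi=S+O(h),\qquad S=T^{1/2}\Pi c\Pi\,T^{1/2}-2\varepsilon\,\Pi c\Pi .$$
Since $c>0$ and $|\partial_1c|\le Cc$, this $S$ satisfies the hypotheses of Lemma 2.

Apply $\chi(K_2)$ to the equation. Then $v$ solves the equation of Lemma 2, with a source made of $f$, the boundary terms, and $\Pi[\chi(K_2),M+h\beta]u_1$. By (15), (16) and $h=\varepsilon^{3/2}$, this source has norm at most $Ch(\mathcal D+\|u\|/\ell)$. The end values in (13) are at most $C\mathcal D$. Hence $\|v\|\le C(\mathcal D+\|u\|/\ell)$.

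Put $\eta=(g_1+g_2)/(g_1^2+g_2^2)$ and $\tilde u=u/\eta$. Using (15) once more, and then exchanging the coordinates, we get
$$\|\chi(K_1)\tilde u\|+\|\chi(K_2)\tilde u\|\le C(\mathcal D+\|u\|/\ell). \tag{17}$$

*Step 2: the elliptic region.* We use a device of Cordes [16]. Pointwise,
$$(1-\eta g_1)^2+(1-\eta g_2)^2=\frac{(g_1-g_2)^2}{g_1^2+g_2^2}\le\vartheta^2$$
for a constant $\vartheta<1$. Let $z$ be the projection of $\tilde u$ onto $\{K_1>h^{5/6},\,K_2>h^{5/6}\}$, and put $\phi=(K_1+K_2)^{-1}z$. Then
$$\|K_1\phi\|^2+\|K_2\phi\|^2\le\|z\|^2,\qquad \|\phi\|+\|h\nabla\phi\|\le Ch^{-5/6}\|z\|.$$
It follows that $\|\eta(L+E-E')\phi-z\|\le(\vartheta+Ch^{1/6})\|z\|$.

Green's formula on $R$, with the second bound in (16), gives
$$|\langle u,(L+E-E')\phi\rangle|\le Ch^{1/6}\mathcal D\|z\|.$$
Since $\langle\tilde u,z\rangle=\|z\|^2$, we conclude that
$$\|z\|\le(\vartheta+Ch^{1/6})\|\tilde u\|+C\mathcal D .$$
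Finally, $\|\tilde u-z\|$ is at most the left member of (17). So $(1-\vartheta-o(1))\|\tilde u\|\le C\mathcal D$. ∎

*Proof of Theorem 1.* The imaginary part of Green's identity gives
$$\|u\|_\Gamma^2+\varepsilon^2\|\partial_nu\|_\Gamma^2\le\|G\|^2+2h^{-4/3}\|f\|\,\|u\|_\Omega. \tag{18}$$
With (12), this proves (2). The problem is Fredholm of index zero, so uniqueness implies existence.

For the collar, Lemma 1 shows that no complete trajectory of energy $E$ lies in $\Gamma$, because those on $\Lambda$ enter $\Omega$. By compactness, none lies in a sufficiently thin closed collar. Functions $U$ supported in that collar then satisfy
$$\|U\|\le Ch^{-1}\|(P-E')U\|_{H_h^{-2}},$$
where $H_h^{-2}$ is the semiclassical Sobolev space. Otherwise, a normalized sequence violating the bound would have a flow-invariant semiclassical probability measure on $\{H=E\}$ over the collar [17, Ch. 5], which is impossible.

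Apply this to $u$ extended by zero. By the trace theorem, the right member is at most
$$Ch^{-1}\|f\|+Ch^{-1/2}(\|u\|_{\rm edges}+h\|\partial_nu\|_{\rm edges}).$$
The analogue of (18) gives (3).

For sharpness, take $V=|q|^2$ near $\bar\Omega$, so that $g_j=1$. Let $u$ be a product of Neumann eigenfunctions of $K_1,K_2$ on the two intervals, with eigenvalues $t+O(h)$ and $-t+O(h)$, where $0<t<a_2^2$. Then $G=-iu$, and the 1-dim WKB formulas give $\|u\|_\Gamma\asymp\|u\|_\Omega$. ∎

With Dirichlet eigenfunctions, the same example shows that the Dirichlet problem of [2] can lose uniqueness at energies $E+O(h)$.

## 4. CONSTRUCTION OF THE WAVE FUNCTIONS BY MEANS OF THE ARC EQUATION

We need the standard uniform asymptotics of Hermite functions [18, Ch. 11]. If $t_n=O(h)$ and $w=|a^2-x^2|+\varepsilon$, then on $[-a,a]$
$$\begin{gathered}|e_n|\le Cw^{-1/4},\qquad|he_n'|\le Cw^{1/4},\qquad |e_n(a)|\asymp h^{-1/6},\\ \varepsilon e_n'(a)/e_n(a)=(2a)^{1/3}\gamma+O(h^{1/3}).\end{gathered} \tag{19}$$
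Outside the interval, the first two bounds gain a factor $\exp(-c(|x|-a)^{3/2}/h)$.

**The wave function to all orders.** By Whitney's theorem, each $b\in C^\infty(\Lambda)$ is uniquely of the form $\sum_{\alpha\in\{0,1\}^2}A_\alpha(x)\xi^\alpha$, with $A_\alpha$ smooth on $R$. Extend the $A_\alpha$ slightly beyond $R$ with compact support. With $D=-i\partial$, define
$$J(b)=\sum_{\alpha\in\{0,1\}^2}A_\alpha(x)\,(hD)^\alpha\big[e_{n_1}(x_1)e_{n_2}(x_2)\big],\qquad \Psi=(g_1g_2)^{1/4}J(b). \tag{20}$$
We have $K_je_{n_j}=2hk_je_{n_j}$ and
$$[K_j,A]=-2ih(\partial_jA)hD_j-h^2\partial_j^2A,\qquad [K_j,hD_j]=2ihx_j .$$
Eliminate $(hD_j)^2$ by the eigenvalue equation. On $R$ this gives exactly
$$LJ(b)=J(hL_1b+h^2L_2b),\qquad L_1=-i\big(X+\tfrac12\operatorname{div}X\big)+2\sum_jk_jg_j, \tag{21}$$
where $L_2$ is a continuous operator on $C^\infty(\Lambda)$.

Normalize $\varphi(0)=0$. The function $-\varphi(-\theta)$ linearizes the same ergodic flow, so $\varphi$ is odd. Hence the periodic function $\varphi-\theta$ vanishes above the four vertices. The invariant density $\mu=\det(\partial\varphi/\partial\theta)$ is even and has mean $1$. Put
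$$b_0=\mu^{1/2}e^{ik\cdot(\varphi-\theta)}.$$
Then $b_0^{-1}L_1b_0=-i\omega\cdot\partial_\varphi+k\cdot\omega$ as operators.

We solve (21) with $b\sim\sum h^jb_j$ and $E_h\sim E+h\,k\cdot\omega+\sum_{j\ge2}h^jE_j$. At each order the equation has the form
$$-i\omega\cdot\partial_\varphi(b_j/b_0)=E_{j+1}+\text{known terms}.$$
Choose $E_{j+1}$ to remove the mean. The Diophantine condition then gives a smooth solution, uniformly for bounded $k$.

After Borel summation, $(P-E_h)\Psi=O(h^\infty)$, since coefficients flat on $R$ are negligible against the decay of the Hermite functions. The semiclassical measure of $e_{n_1}e_{n_2}$ is $d\theta/4\pi^2$ on $\Lambda$. Thus $\|\Psi\|\to1$, and $E_h$ may be taken real. Part (b) of Theorem 2 follows by applying (2) and (3) to the error. The datum on the outer edge of the collar is taken to be zero.

**The restriction to an arc.** Consider the side $x_1=a_1$; the others are alike. There $\partial_n=g_1^{1/2}\partial_1$, and $\partial_n\log g_2=-2\kappa$. Differentiating $V-E=\sum g_j(x_j^2-a_j^2)$ gives $F=2a_1g_1^{3/2}$.

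The flux of the invariant measure through $\theta_1=0$ is $\nu\,ds\propto g_1\mu\,d\theta_2$. Also $ds=g_2^{-1/2}|\xi_2|\,d\theta_2$ and $|p|=g_2^{1/2}|\xi_2|$. Therefore
$$\rho\propto g_1^{-1/2}g_2^{-1}\mu^{-1},\qquad r:=(g_1g_2)^{1/4}\mu^{1/2}\propto(\rho g_2^{1/2})^{-1/2},\qquad \sigma=2g_2\,\partial_{\theta_2}(k\cdot\varphi).$$
These functions are even in $\theta_2$, hence smooth on the closed arc.

Write $e^{ik\cdot(\varphi-\theta)}|_{\theta_1=0}=A(x_2)+B(x_2)\xi_2$, and put $Z=Ae_{n_2}+B\,hDe_{n_2}$. From (19) and (20), with $w=w(x_2)$,
$$\frac{\Psi}{e_{n_1}(a_1)}=rZ+O(h^{1/3}w^{-1/4}),\qquad \frac{\varepsilon\partial_n\Psi}{e_{n_1}(a_1)}=\gamma F^{1/3}rZ+O(h^{1/3}w^{-1/4}). \tag{22}$$
In particular $\|\Psi\|_\Gamma\asymp h^{-1/6}$.

The substitution $\psi=r\tilde Z$ turns (5) into
$$(K_2-h\sigma/g_2+h^2V_2)\tilde Z=0,$$
with $V_2$ bounded. The 1-dim version of (21) shows that $Z$ satisfies the same equation up to $O(h^2w^{-1/4})$. Indeed, the term of order $h$ is
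$$(-2i\partial_{\theta_2}+2k_2-\sigma/g_2)\,e^{ik\cdot(\varphi-\theta)}=0 .$$

At a vertex we have $A=1$ and $|V'|=2a_2g_2^{3/2}$. By (19), $|Z|\asymp h^{-1/6}$ there, and $rZ$ satisfies (6) with relative error $O(h^{1/3})$.

Suppose that the initial value of $\tilde Z$ equals that of $Z$ up to relative error $O(h^{1/3})$. Then $Z-\tilde Z$ has $\mathcal N=O(h^{1/3})$ at the vertex, and (14) gives
$$|Z-\tilde Z|\le Ch^{1/3}w^{-1/4}$$
on the whole arc. At the far vertex this is again a relative error $O(h^{1/3})$, so the argument continues on the next arc. With (22), this proves the first bound in (7).

It also shows that $\Psi-\Psi(q_0)u$ solves (1) with $\|G\|=O(h^{1/6})$ and $\|f\|=O(h^2)$. By (2), its norm in $\Omega$ is $O(h^{1/6})$. The norm of $\Psi$ outside $\Omega$ is $O(h^{1/6})$ by the decay stated after (19). This proves part (a).

For part (c), $|Z|^2$ converges weakly to $1/(\pi|\xi_2|)$. By (22), $|\Psi/e_{n_1}(a_1)|^2$ therefore converges weakly on the open arc to a positive multiple of $1/(\rho|p|)$. For $L^2$-bounded solutions of the unweighted equation, the WKB formulas show that every such weak limit is a multiple of $1/|p|$. If the relative error tended to zero along a sequence, $\rho$ would be constant. ∎

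## 5. THE BARBANIS HAMILTONIAN

We first check that box tori persist under reversible perturbations.

**Lemma 4.** *An even map $\tilde q:\mathbb T^2\to\mathbb R^2$ sufficiently close in $C^\infty$ to $(\cos\theta_1,\cos\theta_2)$ equals $\Phi(\cos\tilde\theta_1,\cos\tilde\theta_2)$, with $\Phi$ a diffeomorphism and $\theta\mapsto\tilde\theta$ an odd diffeomorphism.*

*Proof.* Even functions are smooth functions of $y_j=\cos\theta_j$ and $z=\sin\theta_1\sin\theta_2$. These satisfy
$$\mathcal R:=(1-y_1^2)(1-y_2^2)-z^2=0 .$$
Extend $\tilde q$ to a map close to $(y,z)\mapsto y$, and use $(\tilde q,z)$ as coordinates. The Morse lemma with parameters gives $\mathcal R=m(\tilde q)-\tilde z^2$, with $m$ close to $(1-y_1^2)(1-y_2^2)$ and $\tilde z$ close to $z$.

The four nodes of $\mathcal R=0$ give four non-degenerate saddles of $m$, with critical value exactly zero. So $m=0$ consists of four smooth curves. Straighten them to $\tilde y_j=\pm1$ by a diffeomorphism $\tilde q\mapsto\tilde y$ near the identity. On $\mathbb T^2$ we then have
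$$(1-\tilde y_1^2)(1-\tilde y_2^2)=(\text{positive function})\cdot\tilde z^2 .$$

The even function $\tilde z$ vanishes at the four half-periods, which are its saddles. Its zero set therefore consists of four smooth circles, each invariant under $\theta\mapsto-\theta$. On the two circles near $\theta_1=0,\pi$, we have $|\tilde y_2|<1$ except at the half-periods. So $1-\tilde y_1^2$ vanishes there to second order, with non-degenerate transverse Hessian.

Consequently $\tilde\theta_1=\pm\arccos\tilde y_1$, with the sign changed across these circles, is smooth, odd and $C^1$-close to $\theta_1$. The same holds for $\tilde\theta_2$. ∎

In our normalization the Barbanis potential is
$$V=\omega_x^2q_1^2+\omega_y^2q_2^2+2\lambda q_1^2q_2,$$
modified far from the well to satisfy the assumptions of Section 1. Suppose that $\omega_x,\omega_y$ have no resonance of order at most 20, as is true for the values $1.1$ and $1.0$ in [2]. Put $D_0=4\omega_x^2-\omega_y^2$.

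Perturbation theory gives the tori with amplitudes $A,B$, up to $O(\lambda^2)$, as
$$\begin{aligned}q_1&=A\cos\varphi_1-\frac{2\lambda AB}{D_0}\Big(\cos\varphi_1\cos\varphi_2+\frac{2\omega_x}{\omega_y}\sin\varphi_1\sin\varphi_2\Big),\\ q_2&=B\cos\varphi_2-\frac{\lambda A^2}{2\omega_y^2}+\frac{\lambda A^2}{2D_0}\cos2\varphi_1 .\end{aligned} \tag{23}$$
The quadratic part of the normal form of $H/2$ is $\lambda^2(c_{11}I_1^2+c_{12}I_1I_2)$, with $c_{12}=-2/(\omega_x\omega_yD_0)\neq0$. It is non-degenerate.

For small $\lambda$, KAM theory [19] therefore gives Diophantine tori of the form (23) for most $(A,B)$ in any compact subset of $(0,\infty)^2$. They are reversible by local uniqueness, and are box tori by Lemma 4. Condition (8) holds outside a small neighbourhood of at most one ray of actions.

We compute $\rho$ on the arc near $q_1=A$, away from its ends, omitting terms $O(\lambda^2)$. The Jacobian of (23) vanishes at
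$$\varphi_1=-\frac{4\lambda\omega_xB}{\omega_yD_0}\sin\varphi_2 .$$
So the arc is the segment $q_1=A-2\lambda Aq_2/D_0$, and $\kappa=0$ to this order.

The flux through it is proportional to $\omega_xd\varphi_2-\omega_yd\varphi_1=\omega_x(1+4\lambda q_2/D_0)\,d\varphi_2$. Both $|p|$ and $ds/d\varphi_2$ are constant multiples of $|\sin\varphi_2|$. The unit normal is $(1,2\lambda A/D_0)$. Hence
$$\nu|p|\propto1+\frac{4\lambda q_2}{D_0},\qquad F=2\omega_x^2A\Big(1+\frac{6\lambda q_2}{D_0}\Big),$$
and
$$\rho\propto1-\frac{2\lambda q_2}{4\omega_x^2-\omega_y^2}+O(\lambda^2). \tag{24}$$

Thus $\rho$ is not constant for small $\lambda\ne0$. By Theorem 2(c), the boundary values of [2] have a relative error that does not vanish as $h\to0$. The missing amplitude factor is $1+\lambda q_2/D_0+O(\lambda^2)$.

For the parameters of [2], $\lambda/D_0\approx-0.03$, and $\rho$ does not affect the leading WKB phase. Both facts are consistent with the agreement reported there.

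## 6. FROM THE CONSTRUCTED FUNCTIONS TO EXACT EIGENFUNCTIONS

*Proof of Theorem 3(a).* The rules that led to (21) make $Q$ act on the formal series $b$, and this action commutes with that of $L$. The operator $\omega\cdot\partial_\varphi$ annihilates only constants. So the formal solution of Section 4 is unique up to a scalar series, and $(Q-Q_h)\Psi=O(h^\infty)$ for a number $Q_h$.

Near a regular connected fibre, the joint eigenvalues are simple and separated by at least $ch$ [20]. The spectral theorem gives the claim. ∎

*Proof of Theorem 3(b).* We use the quantum Birkhoff normal form at a Diophantine torus [4, 5, 21], summed by Borel's lemma. Microlocally near $\Lambda$, a unitary Fourier integral operator conjugates $P$ to
$$\mathcal H\big(h(D_\varphi+\tfrac12);h\big)+\mathrm{Op}(\mathcal R).$$
Here $\mathcal H$ is real and smooth, $\mathcal H(I;0)=\mathcal H_0(I)$, and $\mathcal R(\varphi,I;h)$ vanishes to infinite order at $(I,h)=(I^0,0)$.

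*Step 1: the choice of $W$.* Fix $N_0$ large enough for the Calderón–Vaillancourt theorem. For small $d$, put
$$\Theta(d)=e^{-1/d}+\sup\{|\partial^\alpha\mathcal R|:\ |\alpha|\le N_0,\ |I-I^0|+h\le d^{1/2}\},$$
and continue $\Theta$ as a constant. It is increasing and $O(d^\infty)$.

Take smooth cutoffs $0\le\zeta_j\le1$ that equal $1$ at distance at least $2^{-j-1}$ from $\Omega$, vanish at distance at most $2^{-j-2}$, and satisfy $|\partial^\alpha\zeta_j|\le C_\alpha2^{j|\alpha|}$. Then
$$W=\sum_{j\ge0}\Theta(2^{-j})\zeta_j$$
is smooth, vanishes on $\bar\Omega$, and satisfies $W\ge\Theta(\operatorname{dist}(q,\Omega))$. Since $W\Psi=O(h^\infty)$, $\Psi$ is a quasimode of every $P+tW$.

It is enough to show that, for the stated $(t,h)$, the window $[E_h-h^{35},E_h+h^{35}]$ contains at most one eigenvalue, counted with multiplicity. The spectral theorem then finishes the proof.

*Step 2: excluding some $h$.* Let $\mathcal B$ be a small ball about $I^0$. For $m\ne m'$ in $\mathbb Z^2$, put
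$$\Delta(h)=\mathcal H(h(m+\tfrac12);h)-\mathcal H(h(m'+\tfrac12);h),$$
on the interval of $h$ where both actions lie in $\mathcal B$. Then
$$(\Delta,h\Delta')=h\,\mathcal J\,(m-m'),$$
where $\mathcal J$ is uniformly close to the invertible Jacobian in (8). So one of the bounds $|\Delta|\ge ch$ or $|\Delta'|\ge c$ holds on the whole interval.

In a range $[h_0,2h_0]$, the set where $|\Delta|\le h^6$ therefore has measure $O(h_0^6)$. There are $O(h_0^{-4})$ pairs. Summing over dyadic ranges, we find that outside a set with $\int dh/h<\infty$, all these values of $\mathcal H$ are separated by $h^6$.

*Step 3: excluding some $t$.* At most $O(h^{-2})$ eigenvalues of $P+tW$ can meet the window. They are non-decreasing and piecewise analytic in $t$. Their derivatives are $\langle Wu,u\rangle$, for an orthonormal choice of eigenfunctions $u$.

The set of $t$ for which some eigenvalue lies in the window with derivative at least $h^{32}$ thus has measure $O(h^{-2}h^{35-32})=O(h)$. The number of admissible $(n_1,n_2)$ is bounded. By Fubini's theorem, for almost every $t$ this event occurs only on a set with $\int dh/h<\infty$. Otherwise, the window has an orthonormal eigenbasis satisfying
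$$\langle Wu,u\rangle\le h^{32}. \tag{25}$$

*Step 4: localization.* Define $d$ by $\Theta(d)=h^{16}$. Then $d\to0$, and $d\ge h^{1/10}$ because $\Theta$ is flat. By (25), $(P-E_h)u=O(h^{16})$, and the norm of $u$ at distance at least $d$ from $\Omega$ is at most $h^8$.

We use cutoffs at scale $d$, which belong to the symbol class $S_{1/10}$ [17]. By ellipticity, the part of $u$ in $|H-E|\ge d$ is $O(h^{15})$. Cover
$$\{|H-E|\le 2d,\ \operatorname{dist}(\cdot,\Lambda)\ge C_4d\},$$
with $C_4$ large, by $O(d^{-3})$ balls of radius $cd$. By (11), the flow carries each ball to distance at least $2d$ from $\Omega$ at some time $t'\le T_0$. Also
$$e^{-it'P/h}u=e^{-it'E_h/h}u+O(h^{15}).$$
Egorov's theorem therefore bounds the part of $u$ in each ball by $O(h^8)$. Up to $O(h^7)$, $u$ is thus microlocalized within distance $O(d)$ of $\Lambda$.

On that region, $\mathrm{Op}(\mathcal R)$ has norm $O(\Theta(d))+O(h^\infty)=O(h^{16})$. The image $\tilde u$ of the localized $u$ in the normal form consequently satisfies
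$$\big(\mathcal H(h(D_\varphi+\tfrac12);h)-E_h\big)\tilde u=O(h^7).$$
By Step 2, at most one Fourier mode with action in $\mathcal B$ has $|\mathcal H-E_h|<h^6/2$. So $\tilde u$ is a multiple of that mode up to $O(h)$. Two orthonormal eigenfunctions cannot both have this property. ∎

## 7. CONCLUSIONS

The construction of wave functions from the caustic is valid after two changes. The arc equation must carry the weight $\rho$, together with the term $h\sigma$ when the torus is not exactly quantized. The Dirichlet condition should be replaced by an impedance condition on the Airy scale. With these changes the internal problem is uniformly stable, and a single Diophantine box torus suffices, whether or not the system is integrable.

The results are asymptotic as $h\to0$ and concern four-arc caustics. The leading boundary data need only quantities measured on the caustic, whereas the higher corrections need the transport equations on the torus.

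In the non-integrable case, exact eigenfunctions are obtained for almost every $t$, and we do not prove this for $t=0$. Nor do we claim the converse asserted in [2], that every eigenfunction belongs to a single torus.
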